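# A short proof of the semiclassical asymptotics of focusing NLS with square barrier data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenkins and McLaughlin determined the small dispersion limit of the focusing nonlinear Schrödinger equation with square barrier data, outside the barrier and inside it up to the second caustic. We give a short proof of their theorem. We use five explicit bases of solutions of the Lax pair, related by triangular matrices with one exponential each, so that neither the eigenvalues nor the reflection coefficient appear. The maximum principle replaces small-norm theory and both local models at the real stationary points. The error improves from $O(\epsilon^{1/2}\log\epsilon)$ to $O(\sqrt{\epsilon t})$.

## 1. Introduction and background

This paper concerns the Cauchy problem
$$
i\epsilon\psi_t+\tfrac{\epsilon^2}{2}\psi_{xx}+|\psi|^2\psi=0,\qquad \psi(x,0)=q\,\mathbf 1_{[-L,L]}(x),\tag{1.1}
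$$
with $q,L>0$ fixed and $\epsilon\downarrow0$. The modulation equations of (1.1) are elliptic, and the rigorous theory began with special analytic data [KMM03, TVZ04]. For a single step, modulation theory predicts a fan of one-phase oscillations [Kam97], and long-time asymptotics were proved in [BKS11]. The barrier was studied by a variational method in [K03]. Explicit pointwise asymptotics for it are due to Jenkins and McLaughlin [JM]. For later times see [EKT16].

The proof in [JM] applies the steepest descent method of [DZ93] to a Riemann–Hilbert problem with $O(1/\epsilon)$ poles, whose reflection coefficient is an infinite series of exponentials. It needs a parabolic cylinder parametrix at each of two real stationary points. At one of them all the exponentials matter, which forces a construction on two scales.

Two observations remove these steps.

First, each of the three intervals on which the data are constant has its own basis of solutions of the Lax pair. Exchanging one vector at a time leads from the right-hand basis to the left-hand one in four steps, and each step involves a single exponential.

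Second, the Lax pair is skew-Hermitian for real $z$. The ratio of the true solution to the model solution is therefore unitary on the real axis, and the maximum principle bounds it in the whole half-plane. The error is then at most a constant times the integral of the jumps, which is $O(\sqrt\epsilon)$.

Several ideas come from earlier work.

- The phases, the endpoint equations, the form of the models and the count of level arcs in Lemma 7 are those of [JM].
- Bilman and Miller [BM19] used an entire solution of the Lax pair to bypass the discrete spectrum.
- Piorkowski [Pio] showed that an a priori bound can replace a local parametrix. See also [DZ02] for a priori $L^p$ bounds.
- Smoothing jumps into a $\bar\partial$-derivative follows [DM08], and patching subharmonic functions by taking maxima is classical.
- At the one complex turning point we use Airy functions, as in [DKMVZ99].

To our knowledge, the five bases and the bound of Proposition 4 are new in this problem.

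### 1.1. Statement of the main result

Put
$$
\nu=\sqrt{z^2+q^2}\sim z,\qquad r=\frac{-iq}{\nu+z}.\tag{1.2}
$$
Except in Section 6, $\nu$ is cut along $[-iq,iq]$, so it is negative on the negative axis. Let $T_1(x)=(L-|x|)/(2\sqrt2\,q)$, and let $T_2(x)=T_2(|x|)$ be the second breaking time, defined in Section 6.2. Set
$$
\mathcal S_0=\{|x|>L,\ t\ge0\},\quad \mathcal S_1=\{|x|<L,\ 0\le t<T_1(x)\},\quad \mathcal S_2=\{|x|<L,\ T_1(x)<t<T_2(x)\}.
$$
The solution is even in $x$, so we give the formulas for $x\ge0$.

**Theorem 1.** *For each compact $\mathcal K\subset\mathcal S_j$ there are $C,\epsilon_0>0$ such that*
$$
|\psi(x,t)-\psi_{\rm asy}(x,t)|\le C\sqrt{\epsilon t}\qquad\text{for }(x,t)\in\mathcal K,\ 0<\epsilon\le\epsilon_0,
$$
*where $\psi_{\rm asy}$ is as follows.*

*(i) In $\mathcal S_0$, $\psi_{\rm asy}=0$.*

*(ii) In $\mathcal S_1$, $\psi_{\rm asy}=q\,e^{iq^2t/\epsilon+i\omega}$, where*
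$$
\omega=-\frac1\pi\Big(\int_{-\infty}^{\xi_1}-\int_{\xi_0}^{\infty}\Big)\frac{\log(1+|r(u)|^2)}{\nu(u)}\,du,
$$
*$\xi_0,\xi_1$ are given by (5.1), and $\omega=0$ at $t=0$.*

*(iii) In $\mathcal S_2$,*
$$
\psi_{\rm asy}=(q-\operatorname{Im}\alpha)\,\frac{\Theta(0)}{\Theta(2A(\infty))}\,\frac{\Theta(2A(\infty)+iT_0-i\Omega/\epsilon)}{\Theta(iT_0-i\Omega/\epsilon)}\,e^{i\eta/\epsilon-2iY_0}.
$$
*Here $\alpha$ is the solution of the genus-one Whitham equation given by Proposition 6. The Abel map $A$, the theta function $\Theta$ and the real, $\epsilon$-independent quantities $\Omega,\eta,T_0,Y_0$ are defined in (6.6)–(6.8).*

Two comments compare this with [JM], which we quote in its arXiv version.

1. The error there is $O(\epsilon^{1/2}\log\epsilon)$, and a sequence of values of $\epsilon$ is excluded. Here there is no logarithm and no excluded value.

2. Formula (iii) corrects the printed one, which lacks the factor $e^{i\eta/\epsilon}$. The constant $\eta$ does occur in the jumps of [JM] and is lost in assembling the outer model. It cannot be omitted, since it becomes the plane wave phase $q^2t$ at $t=T_1$. The constants $T_0,Y_0$ are built from a linear polynomial $p_0$ as in [JM]. We have recomputed $p_0$ and the additive constants, because the printed expression has sign misprints, such as $z-\lambda$ for $z+\lambda$.

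### 1.2. Outline of the paper

Section 2 constructs the five bases. Section 3 proves the error estimate once for all three regions, given suitable contours and a model. Sections 4, 5 and 6 supply these in $\mathcal S_0$, $\mathcal S_1$ and $\mathcal S_2$. No result of [JM] is used.

We write $z=u+iy$ and $\hat y=\min(y,1)$. A star denotes complex conjugation, $e_1,e_2$ are the standard basis vectors, $\sigma_k$ are the Pauli matrices, and $|\cdot|$ is the Euclidean or operator norm. The limit $z\to i\infty$ is taken along the imaginary axis. Since $|\nu|^2=|z-iq||z+iq|\le u^2+y^2+q^2$ and $\operatorname{Re}\nu^2=u^2-y^2+q^2$, we have
$$
|\operatorname{Re}\nu|\le\sqrt{u^2+q^2},\qquad|\operatorname{Im}\nu|\le|y|,\qquad\operatorname{Re}\nu\,\operatorname{Im}\nu=uy.\tag{1.3}
$$

## 2. Forward scattering: five bases of solutions

For $L^2$ data the equation has a unique solution in $C(\mathbb R;L^2)\cap L^4_{\rm loc}(\mathbb R;L^\infty)$, and $\psi(\cdot,t)\in L^2$ depends continuously on the data [Tsu87, Caz03]. Schwartz data give Schwartz solutions [HNT86].

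For the barrier, $\psi(\cdot,t)$ is continuous when $t>0$, by Duhamel's formula. Indeed, the data lie in $L^1$, the nonlinearity lies in $L^4_{\rm loc}(L^1)$, and the free propagator maps $L^1$ to bounded continuous functions with norm $O(t^{-1/2})$.

The Lax pair [ZS72] is
$$
\epsilon W_x=\mathcal LW,\quad \mathcal L=\begin{pmatrix}-iz&\psi\\-\psi^*&iz\end{pmatrix},\qquad
\epsilon W_t=\Big[z\mathcal L+\frac i2\begin{pmatrix}|\psi|^2&\epsilon\psi_x\\ \epsilon\psi_x^*&-|\psi|^2\end{pmatrix}\Big]W.\tag{2.1}
$$
Let $\mathcal L_q$ be $\mathcal L$ with $\psi=q$. For $t>0$ put
$$
S=e^{2L\mathcal L_q/\epsilon},\qquad\theta=tz^2+(x-L)z,\qquad\mu_0=\frac{L-x}{2t},\qquad\mu_1=-\frac{L+x}{2t}.\tag{2.2}
$$

**Lemma 2.** *Fix $x$, $t>0$ and $\epsilon$. There is an entire matrix function $\Phi(z)$, with values in $SU(2)$ for real $z$, such that*
$$
m_1=e^{i(\theta+2Lz)/\epsilon}\,\Phi Se_1,\qquad m_2=e^{-i\theta/\epsilon}\,\Phi e_2\tag{2.3}
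$$
*satisfy $|m_k|\le1$ for $y\ge0$. As $z\to i\infty$, $m_k\to e_k$, and the first entry of $2iz\,m_2$ tends to $\psi(x,t)$.*

*Proof.* First take smooth data supported in $(-L,L)$, and let $S$ be their transfer matrix from $-L$ to $L$. Let $\Phi$ be the solution of (2.1) equal to $I$ at $(x,t)=(L,0)$. It is entire in $z$. It lies in $SU(2)$ for real $z$, because the coefficients are then traceless and skew-Hermitian.

For $y\ge0$ the Jost solutions are $m_1e^{-i(xz+tz^2)/\epsilon}$ and $m_2e^{i(xz+tz^2)/\epsilon}$, normalized by $m_1\to e_1$ as $x\to-\infty$ and $m_2\to e_2$ as $x\to+\infty$. They solve both equations (2.1) [FT87], so evaluation at $t=0$ gives (2.3).

Write $m_k=(m_{1k},m_{2k})^T$. Then $\epsilon\partial_x|m_1|^2=-4y|m_{21}|^2$ and $\epsilon\partial_x|m_2|^2=4y|m_{12}|^2$, so $|m_k|\le1$. Moreover,
$$
m_{12}(x)=-\frac1\epsilon\int_x^\infty e^{2iz(x'-x)/\epsilon}\psi\,m_{22}\,dx',\qquad m_{22}(x)=1+\frac1\epsilon\int_x^\infty\psi^*m_{12}\,dx'.
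$$
By Young's inequality, the resulting linear map $m_{22}\mapsto m_{22}-1$ has norm at most $\|\psi\|_2^2/(2\epsilon y)$ on $L^\infty$. For large $y$ these equations therefore have a unique solution for any $\psi\in L^2$, depending continuously on $\psi$. As $z\to i\infty$ we get $m_{22}\to1$ uniformly, and $2iz\,m_{12}\to\psi(x)$ at each point of continuity of $\psi$. The vector $m_1$ is treated in the same way.

Now approximate the barrier in $L^2$ by such data. The transfer matrices converge locally uniformly to the matrix $S$ of (2.2). Take a circle $|z|=R$ on which $\det(Se_1,e_2)=S_{11}$ has no zero. By (2.3) the approximating $\Phi$ are uniformly bounded on its upper half. By the symmetry $\Phi(z^*)=\sigma_2\Phi(z)^*\sigma_2$ they are bounded on the lower half, and hence inside. Since $R$ can be arbitrarily large, a subsequence converges locally uniformly. The limit satisfies the same bounds, and for large $y$ its vectors $m_k$ solve the integral equations with the limiting $\psi$. ∎

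Put $d=1-r^2=2\nu/(\nu+z)$ and $\mathsf e=e^{4iL\nu/\epsilon}$. Define $N_0=I$ and
$$
N_1=N_0\begin{pmatrix}1&0\\r&1\end{pmatrix},\quad
N_2=N_1\begin{pmatrix}1&r/d\\0&1\end{pmatrix},\quad
N_3=N_2\begin{pmatrix}1&0\\-rd\,\mathsf e&1\end{pmatrix},\quad
N_4=N_3\begin{pmatrix}1&-r/(d^2\mathsf e)\\0&1\end{pmatrix}.\tag{2.4}
$$
Multiplying out gives
$$
N_2=\begin{pmatrix}1&r/d\\r&1/d\end{pmatrix},\qquad\mathcal L_qN_2=-i\nu N_2\sigma_3,\qquad N_4=S\,\big(d\,e^{2iL\nu/\epsilon}\big)^{\sigma_3}.\tag{2.5}
$$
The five bases are the matrices $\Phi N_j$. At time zero, those with $j=0,2,4$ consist of pure exponentials to the right of, on, and to the left of the barrier, respectively.

For real $z$ and either sign of $\nu$, the number $r$ is imaginary and $d=1+|r|^2$. Hence
$$
\Phi N_{2k}\in SU(2)\,d^{k\sigma_3/2}\qquad(z\in\mathbb R,\ k=0,1,2).\tag{2.6}
$$

**Lemma 3.** *Fix $x,t,\epsilon$ and put $Q_j=\Phi N_je^{i\theta\sigma_3/\epsilon}$. For large $|z|$ with $y\ge0$, the matrices $Q_0,\dots,Q_4$ are bounded, respectively, on*
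$$
u\ge\mu_0,\qquad u\ge\mu_1,\qquad\mu_1\le u\le\mu_0,\qquad u\le\mu_0,\qquad u\le\mu_1.
$$
*Let $j=0$ if $x>L$ and $j=2$ if $|x|<L$. Then $Q_j\to I$ and $2iz(Q_j)_{12}\to\psi(x,t)$ as $z\to i\infty$.*

*Proof.* Consecutive $Q_j$ share a column, so we can write them as $(f_0,m_2)$, $(f_1,m_2)$, $(f_1,g_1)$, $(f_2,g_1)$, $(f_2,g_2)$. By (2.5), $f_2=d\,e^{2iL(\nu-z)/\epsilon}m_1$. With $X_0=e^{2i\theta/\epsilon}$ and $X_1=X_0\mathsf e$, the relations (2.4) give
$$
f_1=\frac{f_2+rdX_1m_2}{1-r^2\mathsf e},\qquad g_1=\frac{m_2+rf_2/(dX_0)}{1-r^2\mathsf e},\qquad f_0=f_1-rX_0m_2,\qquad g_2=g_1-\frac{rf_2}{d^2X_1}.
$$
For large $|z|$ we have $r=O(1/z)$, $|\mathsf e|\le1$ and $|X_k|\asymp e^{-4ty(u-\mu_k)/\epsilon}$. All the claims now follow from Lemma 2. ∎

## 3. The error estimate

### 3.1. An a priori bound

Let $\xi_1<\xi_0$ be real and let $\mathbb H=\{y\ge0\}\setminus\{\xi_0,\xi_1\}$. Let $\chi_j:\mathbb H\to[0,1]$ be finitely many smooth functions with $\max_j\chi_j\equiv1$. Denote their supports in $\mathbb H$ by $D_j$, and let $\mathcal O$ be the set of points lying in more than one $D_j$. Assume that on $\mathcal O$
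$$
|u|\le C,\qquad\min_k|z-\xi_k|\le Cy,\qquad|\nabla\chi_j|\le C/\hat y,\qquad|\nabla^2\chi_j|\le C/\hat y^2.\tag{3.1}
$$

**Proposition 4.** *Let $E_j$ be bounded continuous matrix functions on $D_j$, analytic off the real axis, such that:*

*(a) $E_j\in SU(2)$ on $D_j\cap\mathbb R$;*

*(b) $|E_j-E_k|\le\kappa\,|E_k|$ on $D_j\cap D_k$, where $\kappa(z)\le C/(1+y^2)$;*

*(c) the far part of the positive imaginary axis lies in $D_{j_0}\setminus\mathcal O$, and $E_{j_0}\to I$ along it.*

*Then $|E_j|\le C'$ on $D_j$, and*
$$
\limsup_{z\to i\infty}|z|\,|E_{j_0}(z)-I|\le C'\iint_{\mathcal O}\frac{\kappa}{\hat y}\,du\,dy,\tag{3.2}
$$
*where $C'$ depends only on $C$ and the number of functions $\chi_j$.*

The assumed boundedness of the $E_j$ is only qualitative, and $\kappa$ need not be small.

*Proof.* On $D_j$ put
$$
U_j=\log(1+|E_j|)-\frac{2C(1-\chi_j)}{1+y^2},
$$
and let $U(z)=\max\{U_j(z):z\in D_j\}$. Suppose $z\in D_j$ and $\chi_j(z)=0$. Choosing $k$ with $\chi_k(z)=1$, we get $U_j(z)<U_k(z)$ from (b). So near any point, $U$ is the maximum of those $U_j$ for which $\chi_j>0$ at that point.

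The function $\log(1+|E_j|)$ is subharmonic. The other term in $U_j$ vanishes off $\mathcal O$, and by (3.1) its Laplacian is $O(y^{-2})$ on $\mathcal O$. Let
$$
h=\sum_k\frac{y}{|z-\xi_k|},\qquad\text{so that}\qquad0\le h\le2,\quad-\Delta h=\sum_k\frac y{|z-\xi_k|^3}.
$$
On $\mathcal O$ we have $-\Delta h\ge C^{-3}y^{-2}$. Hence $U-C_1h$ is subharmonic in the upper half-plane, for some $C_1$ depending only on $C$. It is bounded above, and by (a) it equals $\log2$ on $\mathbb R\setminus\{\xi_0,\xi_1\}$. The maximum principle gives $U\le\log2+2C_1$, which bounds every $E_j$.

Now put $\mathcal E=\sum\chi_jE_j/\sum\chi_j$, and extend it by $\mathcal E(z^*)=\sigma_2\mathcal E(z)^*\sigma_2$. By (a), the extension is continuous, hence analytic, across $\mathbb R\setminus\{\xi_0,\xi_1\}$. Its $\bar\partial$-derivative is supported on $\mathcal O\cup\mathcal O^*$, and $|\bar\partial\mathcal E|\le C'\kappa/\hat y$ on $\mathcal O$.

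Thus $\bar\partial\mathcal E$ is $O(1/|z-\xi_k|)$ near $\xi_k$. At infinity it is $O(|z|^{-2})$ and supported in a vertical strip. Its Cauchy transform
$$
\mathcal C(z)=\frac1\pi\iint\frac{\bar\partial\mathcal E(z')}{z-z'}\,du'\,dy'
$$
therefore has at most logarithmic singularities at the $\xi_k$, and $z\,\mathcal C(z)\to\pi^{-1}\iint\bar\partial\mathcal E$ at infinity. The difference $\mathcal E-\mathcal C$ is entire and bounded, so it equals $I$ by (c). This gives (3.2). ∎

### 3.2. Reduction to a model problem

The case $t=0$ of Theorem 1 is trivial. For $t>0$, the function $(x,t')\mapsto t\psi(x,tt')$ solves (1.1) with $(q,\epsilon)$ replaced by $(tq,t\epsilon)$. The formulas of the theorem respect this scaling, with $z$ replaced by $tz$. By compactness it therefore suffices to prove
$$
|\psi-\psi_{\rm asy}|\le Cq\sqrt\epsilon\qquad\text{at }t=1\tag{3.3}
$$
for $(x,q)$ near a given point $(x_0,q_0)$. In cases (i) and (ii) we allow $q_0=0$. We keep the letter $t$ in the formulas.

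In each case we shall choose a phase $\varphi_0$, real on $\mathbb R$, with $\varphi_0-2\theta$ analytic at infinity. Put $\varphi_1=\varphi_0+4L\nu$ and $v_k=\operatorname{Im}\varphi_k$. Then
$$
v_k=y\,\big[4t(u-\mu_k)+O(|z|^{-2})\big]\qquad(z\to\infty).\tag{3.4}
$$
We also choose simple real zeros $\xi_k$ of $\varphi_k'$, with $\xi_1<\xi_0$, and four piecewise smooth contours in the upper half-plane with the following properties.

- $\Gamma_1,\Gamma_2$ start at $\xi_0$ and $\Gamma_3,\Gamma_4$ start at $\xi_1$, along segments at angle $\pi/4$ (odd index) or $3\pi/4$ (even index). They avoid the cut of $\nu$ and end as vertical half-lines with $u\ne0,\mu_0,\mu_1$.
- They are otherwise disjoint, except that in case (iii) $\Gamma_1$ and $\Gamma_2$ touch at a point $\alpha$. They divide the half-plane into regions $\Omega_0,\dots,\Omega_4$, from right to left. The far part of the imaginary axis lies in $\Omega_0$ if $x>L$ and in $\Omega_2$ if $|x|<L$.
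- Except at $\xi_0,\xi_1,\alpha$,
$$
v_0>0\text{ on }\Gamma_1,\qquad v_0<0\text{ on }\Gamma_2,\qquad v_1>0\text{ on }\Gamma_3,\qquad v_1<0\text{ on }\Gamma_4.\tag{3.5}
$$

The contour $\Gamma_4$ exists whenever $\varphi_1'<0$ on $(-\infty,\xi_1)$. One follows that half-line at a small height and turns upward far to the left, where (3.4) gives the sign.

Finally, let $\ell$ equal $2\log d$ on $(-\infty,\xi_1)$, $\log d$ on $(\xi_1,\xi_0)$, and $0$ on $(\xi_0,\infty)$. Put
$$
\delta(z)=\exp\Big(\frac1{2\pi i}\int_{\mathbb R}\frac{\ell(u)\,du}{u-z}\Big).\tag{3.6}
$$
Then $\log|\delta|$ is half the Poisson integral of the bounded function $\ell$. So $\delta^{\pm1}$ is bounded and $|\delta|=e^{\ell/2}$ on $\mathbb R$. Also $\delta\to1$ as $z\to i\infty$.

**Model problem.** *Find $\Psi(z)$ with $\det\Psi=1$, analytic in the upper half-plane off the cut of $\nu$, such that:*

1. *$N_j\Psi^{-1}$ extends analytically to all of $\Omega_j$, and continuously to its real boundary away from $\xi_0,\xi_1$.*
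2. *$\Psi\in SU(2)\,e^{\ell\sigma_3/2}$ on $\mathbb R$, apart from finitely many points.*
3. *$P=\Psi e^{i\varphi_0\sigma_3/2\epsilon}$ is bounded outside fixed neighborhoods of $iq$ and $\alpha$, uniformly in $\epsilon$ and $(x,q)$.*
4. *As $z\to i\infty$, $\Psi e^{i\theta\sigma_3/\epsilon}\to I$, and $2iz$ times its $(1,2)$ entry tends to $\psi_{\rm asy}$.*
5. *(Case (iii) only.) On a small disc $|z-\alpha|\le3\varrho$ there is an invertible analytic matrix $K$ such that $KN_j\Psi^{-1}=I+O(\epsilon)$ when $|z-\alpha|\ge\varrho$ and $z$ lies in a fixed neighborhood of $\overline{\Omega_j}$, for $j=0,1,2$.*

**Proposition 5.** *If such contours and such a $\Psi$ exist, then (3.3) holds.*

*Proof.* Fix a small $c>0$. Choose $\chi_j$ equal to $1$ on $\overline{\Omega_j}$ and supported within distance $c\hat y$ of it. We may take $\chi_j$ to depend only on the angle near $\xi_k$, and only on $u$ near infinity. In case (iii), multiply these functions by a cutoff that vanishes for $|z-\alpha|\le\varrho$ and equals $1$ for $|z-\alpha|\ge2\varrho$. Then add a function $\chi_5$ equal to $1$ for $|z-\alpha|\le2\varrho$ and supported in $|z-\alpha|\le3\varrho$. Condition (3.1) holds. Put
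$$
E_j=\Phi N_j\Psi^{-1}\quad(0\le j\le4),\qquad E_5=\Phi K^{-1}.
$$

By (3.4) and (3.5), the far part of $D_j$ lies in the $j$-th set of Lemma 3. Together with conditions 1 and 3, this shows that $E_j$ is bounded for fixed $\epsilon$. Hypothesis (a) of Proposition 4 follows from (2.6) and condition 2. Lemma 3 and condition 4 give (c), and also
$$
2iz\,(E_{j_0})_{12}\to\psi-\psi_{\rm asy}\qquad(z\to i\infty).
$$

By (2.4), $E_{j-1}^{-1}E_j=PV_jP^{-1}$ for $1\le j\le4$. Here $V_j$ is triangular with unit diagonal, and its off-diagonal entry is, respectively,
$$
r\,e^{i\varphi_0/\epsilon},\qquad\frac rd\,e^{-i\varphi_0/\epsilon},\qquad-rd\,e^{i\varphi_1/\epsilon},\qquad-\frac r{d^2}\,e^{-i\varphi_1/\epsilon}.
$$
On $D_{j-1}\cap D_j$ the inequalities (3.5) improve to $|v_k|\ge c'y\hat y$. This holds near $\xi_k$ because the zero is simple, near infinity by (3.4), and in between by compactness. On these sets $|r|\le Cq$ and $|d^{\pm1}|\le C$.

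Hence (b) holds with $\kappa=Cq\,e^{-c'y\hat y/\epsilon}$. In case (iii) we add $C\epsilon$ on the annulus about $\alpha$, by condition 5. Near $\xi_k$ the overlaps have width $O(y)$ at height $y$, so
$$
\iint_{\mathcal O}\frac\kappa{\hat y}\,du\,dy\le Cq\int_0^\infty e^{-c'y\hat y/\epsilon}\,dy+C\epsilon\le Cq\sqrt\epsilon+C\epsilon.
$$
The term $C\epsilon$ occurs only in case (iii), where $q_0>0$. Now (3.2) gives (3.3).

For uniformity, draw the contours and cutoffs at $(x_0,q_0)$. For nearby parameters, translate $\Gamma_1,\Gamma_2$ along with $\xi_0$, and $\Gamma_3,\Gamma_4$ along with $\xi_1$, keeping the discs fixed. The phases depend continuously on the parameters, the zeros $\xi_k$ are simple, and (3.4) is locally uniform. All the inequalities above therefore persist with fixed constants. ∎

## 4. The solution outside the support

Let $x>L$. Take $\varphi_0=2\theta$ and $\xi_0=\mu_0<0$, so that $v_0=4ty(u-\xi_0)$. For $u<0$,
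$$
\varphi_1'(u)=4t(u-\xi_0)+\frac{4L|u|}{\sqrt{u^2+q^2}}.
$$
This function is concave, is positive on $[\xi_0,0)$, and tends to $-\infty$ as $u\to-\infty$. It therefore has exactly one negative zero $\xi_1<\xi_0$, and this zero is simple.

By (1.3), $\operatorname{Im}\nu\ge|u|y/\sqrt{u^2+q^2}$, and so $v_1\ge y\,\varphi_1'(u)$ for $u<0$. Thus (3.5) holds if $\Gamma_1,\Gamma_2,\Gamma_3$ turn vertical shortly after leaving the real axis.

The cut of $\nu$ lies in $\Omega_0$, where $N_0=I$. The model problem is solved by $\Psi=(\delta e^{-i\theta/\epsilon})^{\sigma_3}$. This matrix is diagonal, so $\psi_{\rm asy}=0$. Proposition 5 proves part (i) of Theorem 1.

## 5. The solution inside the support, before breaking

Let $|x|<L$ and $0<t<T_1(x)$. Put $B_0=x-L<0$ and $B_1=x+L>0$, and take $\varphi_k=2\nu(tz+B_k)$. Then $\varphi_k'=2(2tz^2+B_kz+tq^2)/\nu$. Let $\xi_k$ be the zero of larger modulus:
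$$
\xi_k=-\frac{B_k}{4t}\Big(1+\sqrt{1-8t^2q^2/B_k^2}\Big),\qquad\xi_1<0<\xi_0.\tag{5.1}
$$
Both zeros are simple, because $t<T_1(x)$.

Since $\varphi_0'>0$ on $(\xi_0,\infty)$, we can draw $\Gamma_1$ in the same way as $\Gamma_4$. For $u\ne0$ and $y>0$, (1.3) gives
$$
v_k=2\operatorname{Im}\nu\,\Big[tu+B_k+\frac{t(\operatorname{Re}\nu)^2}u\Big],\qquad\operatorname{Im}\nu>0.
$$
At $y=0$ the bracket has the sign of $\varphi_k'(u)$. For $y>0$, by (1.3), it is no smaller if $u<0$ and no larger if $u>0$. So $v_1>0$ on vertical lines just to the right of $\xi_1$, and $v_0<0$ on vertical lines just to the left of $\xi_0$. This gives $\Gamma_3$ and $\Gamma_2$, with the cut of $\nu$ between them.

Define
$$
F(z)=\frac{tz+x-L}\epsilon+\frac1{2\pi}\Big(\int_{-\infty}^{\xi_1}-\int_{\xi_0}^\infty\Big)\frac{\log d(u)}{\nu(u)}\,\frac{du}{u-z},\qquad\Lambda=\frac{q^2t}{2\epsilon}+\frac\omega2,
$$
and
$$
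\Psi=e^{i\Lambda\sigma_3}N_2\,e^{-i\nu F\sigma_3}=e^{i\Lambda\sigma_3}e^{F\mathcal L_q}N_2.
$$
The two expressions agree by (2.5). We check the conditions of the model problem.

1. The matrix $N_2\Psi^{-1}=e^{-F\mathcal L_q}e^{-i\Lambda\sigma_3}$ is analytic across the cut, because $F$ is.

2. By the Plemelj formula, $|e^{-i\nu F}|$ equals $d^{1/2}$, $1$ and $d^{-1/2}$ on the three real intervals, from left to right. Also $N_2\in SU(2)\,d^{\sigma_3/2}$.

3. Write
$$
\frac{\nu(z)}{\nu(u)(u-z)}=\frac1{u-z}-\frac1{\nu(u)}\,\frac{\nu(z)-\nu(u)}{z-u}.
$$
The difference quotient is bounded, since $u$ stays away from the cut, and $\log d/\nu$ is integrable. So $\operatorname{Im}(\nu F-\varphi_0/2\epsilon)$ is a Poisson integral of a bounded function plus a bounded term.

4. As $z\to i\infty$ we have $\nu F-\theta/\epsilon\to\Lambda$, $N_2\to I$ and $2izr/d\to q$. Hence $\psi_{\rm asy}=qe^{2i\Lambda}$.

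Proposition 5 proves part (ii) of Theorem 1.

## 6. The solution beyond the first breaking time

Let $0<x<L$ and $t>T_1(x)$, so that $\mu:=\mu_0\in(0,\sqrt2\,q)$.

### 6.1. The moving endpoint

For $\alpha=a+ib$ in the open first quadrant, let
$$
\mathcal R(z)=\sqrt{(z^2+q^2)(z-\alpha)(z-\alpha^*)}\sim z^2,
$$
cut along an arc $\gamma$ from $iq$ to $\alpha$ and along $\gamma^*$. For now $\gamma$ is straight. The integral $\int_{\alpha^*}^\alpha$ is taken along the vertical segment, and $\oint$ is taken counterclockwise around $\gamma$. Put $\xi_0=\mu-a$ and
$$
\varphi_0(z)=4t\int_{iq}^z\frac{(z'-\xi_0)(z'-\alpha)(z'-\alpha^*)}{\mathcal R(z')}\,dz'.\tag{6.1}
$$
The endpoint equations of [JM] are
$$
b^2=q^2-2a(\mu-a),\qquad\int_{\alpha^*}^\alpha d\varphi_0=0.\tag{6.2}
$$
Expansion at infinity shows that the first is equivalent to $\varphi_0'=2\theta'+O(z^{-2})$.

**Proposition 6.** *The system (6.2) has exactly one solution $\alpha$ in the open first quadrant. It is smooth in $\mu$ and satisfies $0<a<\mu$ and $b<q$. It tends to $iq$ as $\mu\to0$ and to $q/\sqrt2$ as $\mu\to\sqrt2\,q$. As a function of $(x,t)$ it solves the genus-one Whitham equation.*

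*Proof.* The first equation defines $b>0$ for every $a>0$, since $\mu^2<2q^2$. The second then reads $M(a)=0$, where
$$
M(a)=\frac1{4it}\int_{\alpha^*}^\alpha d\varphi_0=\int_{-b}^b\frac{(z-\xi_0)\sqrt{b^2-y^2}}{\nu(z)}\,dy,\qquad z=a+iy,\quad\operatorname{Re}\nu>0.
$$
This is real by symmetry. The $a$-derivative of the integrand in (6.1) is $(6a^2-6a\mu+\mu^2+q^2)/\mathcal R$, and the integrand vanishes at $\alpha$ and $\alpha^*$. Hence
$$
M'(a)=\Big[6\big(a-\tfrac\mu2\big)^2+q^2-\tfrac{\mu^2}2\Big]\int_{-b}^b\operatorname{Re}\frac1{\nu(z)}\,\frac{dy}{\sqrt{b^2-y^2}}>0.
$$
As $a\to0$, $M\to-2q\mu<0$ by dominated convergence. At $a=\mu$ we have $\xi_0=0$ and $\operatorname{Re}(z/\nu)>0$, so $M>0$. This proves existence, uniqueness, smoothness, the inequalities and the first limit. At $\mu=\sqrt2\,q$ the function $M$ is still strictly increasing, and it vanishes at $a=\mu/2$, where $b=0$. Continuity gives the second limit.

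Let $d\Pi_1=(2+O(z^{-2}))\,dz$ and $d\Pi_2=(4z+O(z^{-2}))\,dz$ be the differentials of the form (polynomial)$\,dz/\mathcal R$ whose integrals from $\alpha^*$ to $\alpha$ vanish. The Whitham equation is $\alpha_t+V\alpha_x=0$ with $V=-(d\Pi_2/d\Pi_1)(\alpha)$; see [FL86], and [EKT16] for $V$ in terms of elliptic integrals. The numerator of $d\Pi_1$ is a real quadratic whose roots sum to $a$, so it does not vanish at $\alpha$.

Now $d\varphi_0=(x-L)\,d\Pi_1+t\,d\Pi_2$, and its numerator vanishes at $\alpha$. Thus $V=(x-L)/t$. Since $\alpha$ depends only on this ratio, the equation holds. ∎

Let $f$ be a real polynomial such that $f\,dz/\mathcal R$ has no residue at infinity. By conjugation symmetry, $\oint f\,dz/\mathcal R$ is real. So $\operatorname{Im}\int_{iq}^zf\,dz/\mathcal R$ is single valued off $\gamma$ in the upper half-plane. It vanishes at $\alpha$, where the integral is half a period. Consequently,
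$$
\operatorname{Im}\int_{iq}^u\frac{f\,dz}{\mathcal R}=-\frac1{2i}\int_{\alpha^*}^\alpha\frac{f\,dz}{\mathcal R}\qquad(u\in\mathbb R).\tag{6.3}
$$
In particular, $v_0$ vanishes at $iq$, at $\alpha$ and on $\mathbb R$. It only changes sign when continued across $\gamma$, so $|v_0|$ does not depend on the cut.

### 6.2. The contours

In the closed second quadrant, with $\nu\sim z$ and $\nu_\alpha=\sqrt{(z-a)^2+b^2}\sim z$, we have
$$
\varphi_0'=\frac{4tG}\nu,\qquad\varphi_1'=\frac{4(tG+Lz)}\nu,\qquad G=(z-\xi_0)\,\nu_\alpha.\tag{6.4}
$$

**Lemma 7.** *We have $v_0(iy)<0$ for $y>0$, $y\ne q$. The zero set of $v_0$ in the open upper half-plane consists of three arcs in the first quadrant, joining $\alpha$ to $iq$, to $\xi_0$ and to $\infty$.*

*Proof.* As $y$ goes from $0$ to $\infty$, the function
$$
\arg G(iy)=\arg(iy-\xi_0)+\tfrac12\arg(iy-\alpha)+\tfrac12\arg(iy-\alpha^*)
$$
decreases strictly from $2\pi$ to $\pi$. Recall that $\partial_yv_0=\operatorname{Re}\varphi_0'$. For $y>q$ this equals $4t\operatorname{Im}G/|\nu|<0$. For $y<q$ it equals $-4t\operatorname{Re}G/|\nu|$, which starts negative and changes sign at most once. Since $v_0(0)=v_0(iq)=0$, the first claim follows.

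Away from $iq$ and $\alpha$ the zero set is locally a smooth arc, because $\varphi_0'\ne0$ there. One arc ends at $iq$ and three end at $\alpha$. One ends at $\xi_0$, and none at any other real point. By (3.4), and because $\partial_uv_0>0$ for large $y$, exactly one goes to infinity.

There is no closed curve. Otherwise $|v_0|$ would be positive and harmonic on some bounded domain and zero on its boundary. So the three arcs from $\alpha$ end at $iq$, $\xi_0$ and $\infty$, and there are no others. By the first claim they do not cross the imaginary axis. ∎

From now on $\gamma$ is the arc from $iq$ to $\alpha$ given by Lemma 7. This does not change $\mathcal R$ near $\mathbb R$, near infinity or in the second quadrant. The other two arcs form a curve $\Sigma$ from $\xi_0$ through $\alpha$ to $\infty$, with $\gamma$ on its left. The sign of $\varphi_0'$ on $\mathbb R$ shows that $v_0>0$ to the right of $\Sigma$, and $v_0<0$ to its left off $\gamma$.

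Draw $\Gamma_1$ and $\Gamma_2$ in the first quadrant, along the right and left sides of $\Sigma$, touching at $\alpha$. To the left of $\Sigma$ we cut $\nu$ along $\gamma$, so that $\nu<0$ on $(-\infty,\xi_0)$. We continue this branch across $\Sigma$ into each of the two components of $\Omega_1$.

On the negative axis, $\varphi_1'=4J/\nu$, where
$$
J(u)=t(\xi_0-u)|u-\alpha|+Lu.\tag{6.5}
$$
The first term is a product of positive, strictly decreasing, convex functions, so $J$ is strictly convex. Also $J(0)>0$ and $J(-\infty)=+\infty$.

At $t=T_1(x)$ we have $J=tu^2+\frac12(L+x)u+\frac12tq^2$, whose discriminant is $Lx$. For large $t$ we have $J\ge|u|(tb-L)>0$. The second breaking time $T_2(x)$ is the first time $t\ge T_1(x)$ at which $J$, or equivalently $\varphi_1'$, has a double negative zero. Thus $T_2(0)=T_1(0)$, and $\mathcal S_2$ contains no point with $x=0$.

For $T_1<t<T_2$, the function $J$ has two simple negative zeros. Let $\xi_1$ be the smaller one. Then $\varphi_1'<0$ on $(-\infty,\xi_1)$, so $\Gamma_4$ exists.

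**Lemma 8.** *For $T_1<t<T_2$, the contour $\Gamma_3$ can be drawn in the open second quadrant.*

*Proof.* At a point $u<0$ with $J(u)<0$ we have
$$
\frac Lt>|u-\alpha|+\xi_0\frac{|u-\alpha|}{|u|}\ge|\alpha|+\xi_0.
$$
Applied to $\nu_\alpha$, (1.3) gives $|\operatorname{Im}G(iy)|\le y(|\alpha|+\xi_0)$. By (6.4), $\partial_yv_1=4(t\operatorname{Im}G+Ly)/|\nu|>0$ on $(iq,i\infty)$. So $v_1>0$ on that half-line. On the rest of the boundary of the quadrant, $v_1=v_0\le0$.

Let $U$ be the component of $\{v_1>0\}$ in the open quadrant that contains the initial segment of $\Gamma_3$. By the maximum principle, either $\overline U$ meets $(iq,i\infty)$ or $U$ is unbounded. In the second case $\overline U$ meets that half-line too, because $\partial_uv_1>0$ for large $y$. Hence $U$ borders the whole half-line. By (3.4) it contains the far part of the line $u=\mu_1/2$, and we join the initial segment to this line within $U$. ∎

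### 6.3. The model

Put $w=2\nu/(iq)$, so that $d=-rw$. All multivalued functions below are continued from the half-line $(iq,i\infty)$. On it we take $w^{1/2}>0$, and integrals from $iq$ run along it. Define
$$
A(z)=-i\pi\int_{iq}^z\frac{dz}{\mathcal R}\bigg/\int_{\alpha^*}^\alpha\frac{dz}{\mathcal R},\qquad H=\oint dA,\qquad\Theta(z)=\sum_{n\in\mathbb Z}e^{\frac12Hn^2+nz}.\tag{6.6}
$$
The denominator in $A$ is a positive multiple of $i$, and $\mathcal R>0$ on $\mathbb R$. So $H=\int_{\mathbb R}dA<0$. By (6.3), $\operatorname{Im}A=\pi/2$ on $\mathbb R$.

The map $A$ identifies the Riemann surface of $\mathcal R$ with $\mathbb C/(H\mathbb Z+2\pi i\mathbb Z)$. It sends $\alpha$ to $H/2$ and $-iq$ to $i\pi$. The function $\Theta$ is even and $2\pi i$-periodic, and $\Theta(z+H)=e^{-H/2-z}\Theta(z)$. Its zeros are simple and lie exactly at $i\pi+H/2$ modulo the lattice [DLMF, §20.2].

Let $\lambda=\ell-\log|w|$ on $\mathbb R$, and set
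$$
p_0(z)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{(z+u-a)\,\lambda(u)}{\mathcal R(u)}\,du,\qquad\tau_0=p_0'\,\frac{z^2-az+c_0}{\mathcal R(z)}\,dz.\tag{6.7}
$$
The principal value is the symmetric limit at infinity. The real constant $c_0$ is chosen so that the integral of $(z^2-az+c_0)/\mathcal R$ from $\alpha^*$ to $\alpha$ vanishes. The constants of Theorem 1 are
$$
\Omega=-\frac12\oint d\varphi_0,\quad\eta=\lim_{z\to i\infty}(\varphi_0-2\theta),\quad T_0=\oint\tau_0-\frac\pi2,\quad Y_0=\lim_{z\to i\infty}\Big(p_0(z)-\int_{iq}^z\tau_0\Big).\tag{6.8}
$$
They are real, by (6.3) and the sentences preceding it. Put $T=T_0-\Omega/\epsilon$.

**The matrix factor.** Let $A_\infty=A(\infty)$, and let $\beta\to1$ at infinity be given by
$$
\beta=\Big(\frac{(z-iq)(z-\alpha^*)}{(z+iq)(z-\alpha)}\Big)^{1/4}.
$$
Define
$$
\mathcal T=\frac{\Theta(0)}{2\Theta(iT)}\begin{pmatrix}(\beta+\beta^{-1})\dfrac{\Theta(A-A_\infty-iT)}{\Theta(A-A_\infty)}&(\beta-\beta^{-1})\dfrac{\Theta(A+A_\infty+iT)}{\Theta(A+A_\infty)}\\[3mm](\beta-\beta^{-1})\dfrac{\Theta(A+A_\infty-iT)}{\Theta(A+A_\infty)}&(\beta+\beta^{-1})\dfrac{\Theta(A-A_\infty+iT)}{\Theta(A-A_\infty)}\end{pmatrix}.
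$$

The function $\beta^2-1$ is meromorphic on the surface, with simple poles at $\alpha$ and $-iq$. It vanishes at $A=A_\infty$, and this zero is simple because $\beta-1\sim(q-b)/(2iz)$. By Abel's theorem its other zero is at $A=i\pi+H/2-A_\infty$. That zero cancels the zero of $\Theta(A+A_\infty)$, and it follows also that $\Theta(2A_\infty)\ne0$. Exchanging the sheets handles $\beta^2+1$.

Since $\Theta(iT)$ is periodic and has no real zero $T$, the matrix $\mathcal T$ is bounded away from the branch points, uniformly in $T$. At the branch points it has at most inverse fourth-root singularities.

Going once counterclockwise around $\gamma$ sends $A$ to $A+H$. Going once counterclockwise around $iq$ sends $(A,\beta)$ to $(-A,i\beta)$. These continuations act by
$$
\mathcal T\mapsto\mathcal Te^{iT\sigma_3}\qquad\text{and}\qquad\mathcal T\mapsto\mathcal T\,i\sigma_1,\tag{6.9}
$$
respectively. The determinant is unchanged by $A\mapsto A+H$, by $A\mapsto A+2\pi i$ and by exchange of sheets. It is thus a rational function of $z$ without poles, and $\det\mathcal T=1$.

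On $\mathbb R$ we have $|\beta|=1$, $A-A_\infty\in\mathbb R$ and $A+A_\infty\in\mathbb R+i\pi$. So $\mathcal T_{22}=\mathcal T_{11}^*$ and $\mathcal T_{21}=-\mathcal T_{12}^*$ there, that is, $\mathcal T\in SU(2)$.

**The scalar factor.** Put
$$
s=w^{1/2}e^h,\qquad h(z)=\frac{\mathcal R(z)}{2\pi i}\int_{\mathbb R}\frac{\lambda(u)\,du}{\mathcal R(u)(u-z)}-i\int_{iq}^z\tau_0.
$$
Continuation around $\gamma$ multiplies $s$ by $e^{-iT_0}$. Continuation around $iq$ changes the sign of $h$. On $\mathbb R$, the Plemelj formula and (6.3) give $|s|=e^{\ell/2}$.

The function $\mathcal R-z^2+az$ is bounded, and it is analytic near $\mathbb R\cup\{\infty\}$. Hence, uniformly in $u\in\mathbb R$,
$$
\frac{\mathcal R(z)}{\mathcal R(u)(u-z)}=\frac1{u-z}-\frac{z+u-a+O\big((1+|z|)^{-1}\big)}{\mathcal R(u)}.
$$
Moreover,
$$
\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\log|w(u)|}{u-z}\,du=\frac12\log\frac{2(z+iq)}{iq},
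$$
because the two sides have equal real parts by Poisson's formula and are real on the imaginary axis. Therefore
$$
s=\Big(\frac\nu{z+iq}\Big)^{1/2}\delta(z)\,\exp\Big(ip_0(z)-i\int_{iq}^z\tau_0+O\big((1+|z|)^{-1}\big)\Big).
$$
So $s^{\pm1}$ is bounded away from $iq$, and $s\to e^{iY_0}$ as $z\to i\infty$.

**Verification of conditions 1–4.** Define
$$
\Psi=e^{i\Lambda\sigma_3}\,\mathcal T\,\big(s\,e^{-i\varphi_0/2\epsilon}\big)^{\sigma_3},\qquad\Lambda=\frac\eta{2\epsilon}-Y_0.
$$
Continuation around $\gamma$ multiplies $\Psi$ on the right by $e^{i(T-T_0+\Omega/\epsilon)\sigma_3}=I$. So $\Psi$ is single valued off $\gamma$.

Conditions 2 and 3 follow from the properties of $\mathcal T$ and $s$. The real period of $\varphi_0$ does not affect the size of $P$. Condition 4 holds with
$$
\psi_{\rm asy}=e^{2i\Lambda}\lim_{z\to i\infty}2iz\,\mathcal T_{12},
$$
which is the formula in Theorem 1(iii).

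For condition 1, consider the two matrices
$$
N_2w^{-\sigma_3/2}=w^{-1/2}\begin{pmatrix}1&-1\\r&-1/r\end{pmatrix},\qquad\Psi w^{-\sigma_3/2}=e^{i\Lambda\sigma_3}\mathcal T\,e^{(h-i\varphi_0/2\epsilon)\sigma_3}.
$$
Continuation around $iq$ sends $(r,w^{1/2},h,\varphi_0)$ to $(1/r,iw^{1/2},-h,-\varphi_0)$. By (6.9), it multiplies both matrices on the right by $i\sigma_1$. So $N_2\Psi^{-1}$ is single valued near $iq$. It is $O(|z-iq|^{-1/2})$ there, hence analytic. By analytic continuation it has no jump along $\gamma$.

### 6.4. The endpoint $\alpha$, and the proof of part (iii)

It remains to verify condition 5. Near $\alpha$ define $\zeta$ by
$$
\tfrac23\zeta^{3/2}=-\frac i{2\epsilon}\big(\varphi_0(z)-\varphi_0(\alpha)\big).
$$
This is $\epsilon^{-2/3}$ times a conformal map independent of $\epsilon$. We choose it so that $\gamma$ is $\arg\zeta=\pm\pi$ and $\Sigma$ is $\arg\zeta=\pm\pi/3$. Draw $\Gamma_1$ along $\arg\zeta=\pm\pi/6$ and $\Gamma_2$ along $\arg\zeta=\pm2\pi/3$.

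Let $r,w$ now denote the branches used for $\arg\zeta>0$, continued to the whole disc. For $\arg\zeta<0$ the branches in use are $1/r$ and $-w$. With $n=(1,r)^T$ and $n'=(1,1/r)^T=n-we_2$, we have
$$
\begin{aligned}N_1&=(n,e_2),&N_2&=(n,-n'/w)&&\text{for }\arg\zeta>0,\\N_1&=(n',e_2),&N_2&=(n',n/w)&&\text{for }\arg\zeta<0.\end{aligned}\tag{6.10}
$$

Let $W(\zeta)$ be the analytic continuation of $\Psi e_2$ from $|\arg\zeta|<\pi$ to all values of $\arg\zeta$. By the formula for $\Psi$, the product $\zeta^{1/4}e^{\frac23\zeta^{3/2}}W$ is analytic in $\zeta^{1/2}$. Splitting it into even and odd parts gives
$$
W=\frac{\zeta^{-1/4}e^{-\frac23\zeta^{3/2}}}{2\sqrt\pi}\,\big(X-\zeta^{1/2}Z\big),
$$
where the vectors $X,Z$ are analytic in the disc. On the annulus $\varrho\le|z-\alpha|\le3\varrho$, both $\zeta^{-1/4}X$ and $\zeta^{1/4}Z$ are bounded uniformly in $\epsilon$. Since $N_2\Psi^{-1}$ is analytic across $\gamma$, (6.10) gives
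$$
\Psi e_1=-w\,W(e^{2\pi i}\zeta)=w\,W(e^{-2\pi i}\zeta)\qquad(|\arg\zeta|<\pi).\tag{6.11}
$$

For $k=0,\pm1$ put $\mathrm{Ai}_k(\zeta)=e^{2\pi ik/3}\mathrm{Ai}(e^{2\pi ik/3}\zeta)$ and $\mathbf a_k=X\,\mathrm{Ai}_k+Z\,\mathrm{Ai}_k'$. We use two standard facts [DLMF, §§9.2, 9.7]. The three functions $\mathrm{Ai}_k$ sum to zero. In closed subsectors of $|\arg\zeta|<\pi$,
$$
\mathrm{Ai}(\zeta)=\frac{\zeta^{-1/4}e^{-\frac23\zeta^{3/2}}}{2\sqrt\pi}\big(1+O(\zeta^{-3/2})\big),\qquad\mathrm{Ai}'(\zeta)=-\frac{\zeta^{1/4}e^{-\frac23\zeta^{3/2}}}{2\sqrt\pi}\big(1+O(\zeta^{-3/2})\big).
$$
On the annulus $\zeta^{-3/2}=O(\epsilon)$. Write $\approx$ for equality up to $O(\epsilon)$ times the exponential factor on the right-hand side. Then, in closed subsectors,
$$
\mathbf a_0\approx W(\zeta)\quad(|\arg\zeta|<\pi),\qquad\mathbf a_{\pm1}\approx-W(e^{\pm2\pi i}\zeta)\quad\big(|\arg\zeta\pm\tfrac{2\pi}3|<\pi\big).\tag{6.12}
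$$

Define the analytic matrix $K$ by $Ke_2=\mathbf a_0$ and $Kn=-w\,\mathbf a_{-1}$. Then $Kn'=w\,\mathbf a_1$. By (6.10), with $\pm$ the sign of $\arg\zeta$,
$$
\begin{aligned}
KN_0&=(-w\,\mathbf a_{-1}-r\,\mathbf a_0,\ \mathbf a_0)&&\text{for }|\arg\zeta|\le\pi/4,\\
KN_1&=(\mp w\,\mathbf a_{\mp1},\ \mathbf a_0)&&\text{for }0<|\arg\zeta|\le3\pi/4,\\
KN_2&=(\mp w\,\mathbf a_{\mp1},\ -\mathbf a_{\pm1})&&\text{for }\pi/2\le|\arg\zeta|\le\pi.
\end{aligned}
$$
By (6.11) and (6.12), each column is $\approx$ the corresponding column of $\Psi$. In the first line, the term $r\,\mathbf a_0$ is exponentially small. For the second column in the last line, apply (6.12) at $e^{\mp2\pi i}\zeta$.

The matrix $\Psi e^{-\frac23\zeta^{3/2}\sigma_3}$ is bounded on the annulus and has determinant one. Hence $KN_j\Psi^{-1}=I+O(\epsilon)$ in these sectors. In particular $\det K=1+O(\epsilon)$ on the annulus, and so in the disc by the maximum principle. Thus $K$ is invertible for small $\epsilon$, and condition 5 holds.

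Proposition 5 now gives part (iii) and completes the proof of Theorem 1. ∎
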